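\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sF}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\sV}{\mathcal V}

\title{Fibonacci Phyllotaxis and the Lattice Theta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levitov predicted in 1991 that a lattice of repelling points on a cylinder,
compressed while it follows a local minimum of its energy, passes through all the
Fibonacci spiral patterns, independently of the form of the repulsion.
This paper proves the prediction, with no genericity hypothesis, for every potential
that is completely monotone in the squared distance, and for the logarithmic potential.
After one symmetry-breaking bifurcation the minimum stays nondegenerate forever,
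and its divergence angle tends to the golden angle. All other equilibria are classified.
They form disjoint analytic curves, each joining a rational number to a noble number.
Complete monotonicity cannot be replaced by monotonicity of any finite order.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{cylindrical lattice} with divergence $d$ and rise $h>0$ is
\begin{equation}
\Lambda_z=h^{-1/2}(\ZZ+z\ZZ),\qquad z=d+ih .
\end{equation}
Modulo the horizontal vector $h^{-1/2}$ it is a set of points of unit density on a
cylinder, in which each point is turned through the angle $2\pi d$ from the one below.
It is the classical model for leaves on a stem. We call $n$ the \emph{index} of the
vector $h^{-1/2}(nz-a)$. The absolute values of the indices of the two shortest
independent vectors form the \emph{parastichy pair}; they count the visible spirals.
In plants they are usually consecutive Fibonacci numbers, and $d$ is close to
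$\varphi^{-2}$, where $\varphi=(1+\sqrt5)/2$. This is the golden angle, about $137.5^\circ$.

Levitov \cite{Le1,Le2} proposed a mechanical explanation. Let points at distance $r$
repel with potential $f(r^2)$, so that up to an additive constant the energy is
\begin{equation}\label{energy}
E(z)=\sum_{v\in\Lambda_z\setminus\{0\}}f(|v|^2).
\end{equation}
Decrease $h$, and let $d$ follow a local minimum of $d\mapsto E(d+ih)$.
Levitov found that the Fibonacci pairs then appear one after another, and asserted that
this behavior is universal. The problem is to determine for which potentials it really occurs.

Call $f$ \emph{admissible} if it is nonconstant, $f'(\infty)=0$, and
$(-1)^jf^{(j)}\ge0$ on $(0,\infty)$ for all $j\ge1$. The potentials
\[
r^{-p},\qquad -\log r,\qquad e^{-pr},\qquad e^{-pr^2},\qquad e^{-pr}/r,\qquad K_0(pr)
\qquad(p>0)
\]
all arise from admissible $f$. When \eqref{energy} diverges it is renormalized in the
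standard way, recalled in Section \ref{sec31}.

\begin{theorem}\label{th11}
Let $f$ be admissible. There are a number $h_*\in(\frac5{24},\frac{\sqrt3}6)$ and a
continuous function $X:(0,\infty)\to(0,\frac12]$ with the following properties.
\begin{enumerate}
\item For $h\ge h_*$ one has $X(h)=\frac12$, and this is the only local minimum of
$E(\cdot+ih)$ modulo $1$.
\item For $h<h_*$ the function $X$ is real analytic, $X(h)<\frac12$, and $X(h)$ is a
nondegenerate local minimum. Every continuous branch of local minima defined on an
interval $(h_0,\infty)$ equals $X$ or $-X$ modulo $1$.
\item As $h$ decreases from $h_*$ to $0$, the parastichy pair of $X(h)+ih$ runs through
$(1,2),(2,3),(3,5),(5,8),\dots$. The change from $(m,n)$ to $(n,m+n)$ takes place at a
hexagonal lattice, at the rise $h=\sqrt3/(2(m^2+mn+n^2))$.
\item $X(h)=\varphi^{-2}+O(h)$, with an absolute implied constant.
\end{enumerate}
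\end{theorem}

This describes one curve in a classification of all critical points of
$E(\cdot+ih)$, given in Theorem \ref{th22}.

\subsection{Previous work}

For hard disks, van Iterson \cite{It} found the tree of densely packed cylindrical
lattices, and Adler \cite{Ad} showed that contact pressure selects its Fibonacci branch.
The energy model \eqref{energy} is due to Levitov \cite{Le1,Le2}, and is developed in
Lee and Levitov \cite{LL}. Two ideas used below come from those papers: the energy is
invariant under the modular group, and the square and hexagonal lattices therefore
organize the trajectories of minima into a Farey pattern. Kunz \cite{Ku} obtained further
analytic results on this model.

Lee and Levitov state the Fibonacci rule as a theorem for generic repulsive interactions,
subject to conditions on the potential. Some condition is necessary, by Theorem \ref{th25}
below. Symmetry alone does not show that a trajectory consists of minima, or that it never
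branches or ends. To our knowledge these properties have rested on numerical computation
for the potentials listed above. We know of no earlier proof covering all Gaussians,
all inverse powers, or the logarithm.

\subsection{Present paper}

An admissible energy is a positive superposition of theta functions, one for each dilation
of the Gaussian. An equilibrium of the superposition need not be an equilibrium of any of
its terms, so stability cannot be checked one Gaussian at a time.
We instead prove four \emph{linear} differential inequalities for the theta function on the
modular triangle, with constants independent of the dilation. These pass to every
superposition. The lines of constant rise become horocycles in the triangle, and the four
inequalities determine the critical points of $E$ on all these horocycles at once.
The numerical estimates involved can be checked with a pocket calculator.

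\subsection{Related work}

Montgomery \cite{Mo} determined the signs of the first derivatives of the theta function on
the modular triangle, and deduced that the hexagonal lattice minimizes it. We use his
device of dividing the $x$-derivative by $\sin2\pi x$ and isolating the first row of the
lattice. B\'etermin \cite{Be} applied his theorem to completely monotone and other potentials.
Deng and Luo \cite{DL} determined the signs of certain higher derivatives. Here we need
quantitative comparisons between derivatives, as well as their signs.

A different model, in which points are added one at a time, is due to Douady and Couder
\cite{DC}. A version of it was analyzed rigorously by Atela, Gol\'e and Hotton \cite{AGH}.
Lattices of repelling magnets on a cylinder were studied experimentally in \cite{Ni}.

\medskip
\noindent\textbf{Notation.}
Subscripts $d,x,y,C$ denote partial derivatives. An \emph{equilibrium} is a point $z$ with
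$E_d=0$. Minima and maxima refer to the variable $d$ at fixed $h$.
A \emph{noble number} is one whose continued fraction ends in $1,1,1,\dots$.
The modular triangle is
\[
\sF=\{w=x+iy:\ 0\le x\le\tfrac12,\ y>0,\ |w|\ge1\},
\]
with corners $i$ (square lattice) and $\rho=e^{\pi i/3}$ (hexagonal lattice).
Throughout, $C=\cos2\pi x$, $S=\sin2\pi x$ and $\delta=\frac12-x$.

\section{Main Results}

The function $E(x+iy)$ is analytic, even and $1$-periodic in $x$. It is therefore an
analytic function of $C$ and $y$. Put
\[
W=2\pi E_C=-E_x/S,\qquad K=\tfrac{17}4+4C,\qquad \kappa=2\pi\min(y,y^2)-\tfrac34 .
\]
In Section \ref{sec4} we prove the inequalities on which everything else depends.

\begin{theorem}[Theta Inequalities]\label{th21}
For admissible $f$ the following hold on $\sF$.
\begin{enumerate}
\item[(a)] $W>0$ and $E_{xx}\ge-\bigl(2\pi C+\frac{\pi}{200}S^2\bigr)W$.
\item[(b)] $-yW_y\ge\kappa W$.
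\item[(c)] $E_{yy}+\frac1{2y}E_y\ge KW$.
\item[(d)] $E_y>\pi yW$ when $y=\frac65$.
\end{enumerate}
\end{theorem}

In Sections \ref{sec5} and \ref{sec6} we determine the equilibria.
By symmetry the lines $2d\in\ZZ$ consist of equilibria, and it remains to treat $0<d<\frac12$.
Given a reduced fraction $a/n\in(0,\frac12]$, put $(a_1,n_1)=(a,n)$.
If $n\ge3$ let $(a_0,n_0)$ be the unique solution of $|a_0n_1-a_1n_0|=1$ with
$0<n_0<n_1/2$. If $n=2$ let $(a_0,n_0)=(0,1)$. Define
\[
a_{k+1}=a_k+a_{k-1},\qquad n_{k+1}=n_k+n_{k-1}.
\]

\begin{theorem}[Classification of Equilibria]\label{th22}
Let $f$ be admissible. The equilibria with $0<d<\frac12$ form a disjoint union of
nonsingular analytic curves $\Gamma_{a/n}$, one for each reduced fraction $a/n\in(0,\frac12]$.
\begin{enumerate}
\item The curve $\Gamma_{a/n}$ starts at the real point $a/n$ if $n\ge3$, and at
$\frac12+ih_*$ if $n=2$. It ends at the noble number
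$(a_0+\varphi a_1)/(n_0+\varphi n_1)$.
\item Along it the parastichy pair runs through $(n_0,n_1),(n_1,n_2),\dots$.
The curve contains one square lattice with each pair, and the pair changes at hexagonal lattices.
\item From the first hexagonal lattice onward, $E_{dd}>0$ and $h$ decreases strictly to $0$.
For $\Gamma_{1/2}$ this holds on the whole curve.
\end{enumerate}
\end{theorem}

For example, $\Gamma_{1/3}$ carries the Lucas numbers $1,3,4,7,11,\dots$.

\begin{coro}[Noble Limits]\label{co23}
For admissible $f$, every continuous branch of local minima defined on an interval
$(0,h_0)$ tends to a noble number as $h\to0$. Every noble number is the limit of such a
branch, and two branches with the same limit agree for small $h$.
\end{coro}

If the circumference of the cylinder is held fixed, compression changes the density.
Giving each point the area $A$ replaces $f(s)$ by $f(As)$, which is again admissible.
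Write $X(h,A)$ for the corresponding function in Theorem \ref{th11}.

\begin{theorem}[Varying Density]\label{th24}
The function $X(h,A)$ is jointly continuous. Hence for any continuous law $A=A(h)>0$,
the function $X(h,A(h))$ is a continuous branch of local minima. It passes through all the
Fibonacci pairs at the rises given in Theorem \ref{th11}, and tends to $\varphi^{-2}$.
\end{theorem}

In Section \ref{sec7} we show that repulsion by itself does not produce the Fibonacci rule.

\begin{theorem}[Failure at Finite Order]\label{th25}
For every $k\ge1$ there is an analytic, exponentially decaying $f$ with $(-1)^jf^{(j)}>0$ for
$0\le j\le k$, for which no continuous branch of local minima runs successively through
three consecutive pairs of the list $(1,2),(2,3),(3,5),\dots$.
\end{theorem}

\section{Preliminary Results}

\subsection{Superpositions of theta functions}\label{sec31}

Let $\theta_\alpha(z)=\sum_{v\in\Lambda_z}e^{-\pi\alpha|v|^2}$.
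If $f$ is admissible, Bernstein's theorem gives a nonzero positive measure $\mu$ on
$(0,\infty)$ with $-f'(s)=\int\pi\alpha e^{-\pi\alpha s}\,d\mu(\alpha)$. We define
\[
E(z)=\int\bigl(\theta_\alpha(z)-\theta_\alpha(i)\bigr)\,d\mu(\alpha).
\]
This differs from \eqref{energy} by a constant whenever that sum converges.

For $\alpha\ge1$ one has $\theta_\alpha-1=O(e^{-c\alpha})$, with some $c>0$, on a complex
neighborhood of any compact set of $(d,h)$. Poisson summation gives
$\theta_\alpha=\alpha^{-1}\theta_{1/\alpha}$. So the integral converges, is real analytic,
and may be differentiated under the integral sign. Moreover
\begin{equation}\label{mix}
E=\text{const}+\int_{[1,\infty)}(\theta_\alpha-1)\,d\nu(\alpha)
\end{equation}
for a nonzero positive measure $\nu$.

The energy is invariant under the reflections in the sides of $\sF$. Its gradient is
therefore tangent to each side and vanishes at $i$ and $\rho$. In particular
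\begin{equation}\label{arc}
E_y=xSW/y\qquad\text{on }|w|=1 .
\end{equation}

\subsection{Reduced bases and horocycles}

Regard the elements $nz-a$ of $\ZZ+z\ZZ$ as linear functions of $z$. A basis $(b_1,b_2)$ is
\emph{reduced} at $z$ if
\[
|b_1|\le|b_2|\le|b_2-b_1|\le|b_2+b_1| .
\]
Equivalently $w\in\sF$, where $w$ is whichever of $b_2/b_1$ and its conjugate lies in the
upper half-plane. The points $z$ at which a given basis is reduced form one triangle of the
modular tessellation, and each triangle belongs to one pair $\pm(b_1,b_2)$.
We use $w=x+iy$ as the coordinate on this triangle, so that $E(z)=E(w)$.

Let $\ell_1,\ell_2$ be the indices of $b_1,b_2$. Then
\begin{equation}\label{height}
y=\frac h{|b_1|^2},\qquad h=\frac{y}{|\ell_1w-\ell_2|^2},\qquad
w_d=\pm(\ell_1w-\ell_2)^2 .
\end{equation}
We call $\xi=\ell_2/\ell_1$ the \emph{type} of the triangle. It is the value of $w$ at
$z=\infty$, and the lines of constant $h$ are horocycles based at $\xi$.
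For finite $\xi$ put $D=\xi-x$. Then
\begin{equation}\label{field}
\frac{\partial}{\partial d}=\pm\ell_1^2\,\sV,\qquad
\sV=(y^2-D^2)\frac{\partial}{\partial x}+2Dy\frac{\partial}{\partial y}.
\end{equation}
From \eqref{arc} we get
\begin{equation}\label{Varc}
\sV E=(\xi^2-1)SW\qquad\text{on }|w|=1 .
\end{equation}

\subsection{Two expansions}

Fix $\alpha\ge1$, write $\theta=\theta_\alpha(x+iy)$, and put
\[
\beta=\pi\alpha y,\qquad \sigma=\pi\alpha/y,\qquad \lambda=\pi y/\alpha=\pi^2/\sigma,
\qquad L_{mk}=\beta m^2+\lambda k^2 .
\]
Note that $\lambda\le\beta$. Let $\vartheta(x)=\sum_{s\in x+\ZZ}e^{-\sigma s^2}$.
Summing by rows and applying Poisson summation in each row gives
\begin{equation}\label{two}
\theta=\sum_{m\in\ZZ}e^{-\beta m^2}\vartheta(mx)
=\sqrt{\lambda/\pi}\sum_{m,k\in\ZZ}e^{-L_{mk}}\cos2\pi mkx .
\end{equation}
For $E=\theta$ we obtain
\begin{equation}\label{W}
W=8\sqrt{\pi\lambda}\sum_{m,k\ge1}e^{-L_{mk}}\,T_{mk}'(C),
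\end{equation}
where $T_n$ is the Chebyshev polynomial. On $[-1,1]$ one has $|T_n'|\le n^2$ and
$|T_n''|\le n^4/3$. The operators $y\partial_y$ and
\[
\sL=y^2\partial_y^2+\tfrac12y\partial_y
\]
multiply $\sqrt\lambda\,e^{-L_{mk}}$ by $\frac12-L_{mk}$ and by
$L_{mk}(L_{mk}-\frac32)$ respectively. A term of the first expansion in \eqref{two} has the form
$e^{-p-q}$, with $p=\beta m^2$ and $q=\sigma s^2$. The two operators multiply it by $q-p$ and by
\begin{equation}\label{pq}
(p-q)^2-\tfrac12(p-q)-2q\ \ge\ -\tfrac1{16}-2q .
\end{equation}

By Jacobi's product formula, $\vartheta$ is a product of positive increasing affine functions
of $C\in[-1,1]$. Hence
\[
\omega(x):=-\vartheta'(x)/S=2\pi\vartheta_C
\]
is positive and increasing in $C$. The terms $m=1$ of \eqref{W} add up to
$W^{(1)}=2e^{-\beta}\omega(x)$, so that $W^{(1)}_C\ge0$.

\section{Inequalities for the Theta Function}\label{sec4}

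We prove Theorem \ref{th21}. Its assertions are linear in $E$, so by \eqref{mix} we may
take $E=\theta_\alpha$ with $\alpha\ge1$. Since $E_{xx}=-2\pi CW+2\pi S^2W_C$,
part (a) will follow from
\begin{equation}\label{aprime}
W>0,\qquad W_C\ge-W/400 .
\end{equation}
We prove (a)--(c) separately for $\lambda\ge\pi/2$ and for $\lambda\le\pi/2$, and then prove (d).

\subsection{The case $\lambda\ge\pi/2$}

Put $L=\beta+\lambda$ and $\Delta=L_{mk}-L$. As $y\ge\sqrt3/2$, we have
\[
\beta>2.72,\qquad \beta\lambda=\pi^2y^2>7.4,\qquad L\ge2\pi y>5.44 .
\]
With sums over $m,k\ge1$ and $(m,k)\ne(1,1)$,
\begin{equation}\label{sums}
\begin{aligned}
\sum m^2k^2e^{-\Delta}&<0.04, &\qquad \sum m^2k^2\Delta e^{-\Delta}&<0.19,\\
\sum(1+\Delta/3.9)^2e^{-\Delta}&<0.05, &\qquad \sum_{m\ge2}m^4k^4e^{-\Delta}&<0.006 .
\end{aligned}
\end{equation}
Indeed each summand decreases with $\Delta$ in the relevant range, so it suffices to take
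$\Delta=2.72(m^2-1)+\frac\pi2(k^2-1)$. The terms other than $(1,2),(2,1),(2,2)$ then
contribute less than $0.0005$ to each sum.

Let $W_0=8\sqrt{\pi\lambda}\,e^{-L}$. By \eqref{W} and \eqref{sums},
\[
|W-W_0|\le0.04W_0,\qquad W_C\ge-0.002W_0,\qquad -yW_y\ge(L-\tfrac12)W-0.19W_0 .
\]
These give \eqref{aprime} and (b).

For (c), apply $\sL$ to the second expansion in \eqref{two}. The terms with $mk=0$ are
nonnegative because $\lambda>\frac32$, and of these we keep only $(\pm1,0)$. For the others,
\[
L_{mk}(L_{mk}-\tfrac32)\le L(L-\tfrac32)(1+\Delta/3.9)^2 .
\]
Also $y^2W\le\frac83\beta\lambda\sqrt{\lambda/\pi}\,e^{-L}$. So the required inequality
$\sL\theta\ge Ky^2W$ follows from
\[
2\beta(\beta-\tfrac32)e^\lambda+4(C-0.05)L(L-\tfrac32)
\ \ge\ \tfrac83\bigl(\tfrac{17}4+4C\bigr)\beta\lambda .
\]
Since $4L(L-\frac32)\ge16\beta\lambda(1-\frac{1.5}{5.44})>\frac{32}3\beta\lambda$,
it is enough to take $C=-1$. The inequality then reads
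\begin{equation}\label{exp}
e^\lambda\ge2.1\,(1+\lambda/\beta)(1+b)+b/3,\qquad b=\lambda/(\beta-\tfrac32).
\end{equation}

The right side of \eqref{exp} decreases with $\beta$. If $\lambda\ge2.72$, then
$\beta\ge\lambda$ shows that it is less than $14.4$, while $e^\lambda>15$.
If $\lambda\le2.72$, replace $\beta$ by $7.4/\lambda$. The right side becomes a power series
$g(\lambda)$ with nonnegative coefficients, hence a convex function, and
\[
g(\pi/2)<4.34,\qquad g(2.2)<7.97,\qquad g(2.72)<14.31 .
\]
Comparing at the endpoints, $g(\lambda)\le e^{1.9}(\lambda-0.9)$ on $[\pi/2,2.2]$ and
$g(\lambda)\le e^{2.5}(\lambda-1.5)$ on $[2.2,2.72]$. Both lines are tangents to
$e^\lambda$, so \eqref{exp} holds.

\subsection{The case $\lambda\le\pi/2$}

Now $\sigma\ge2\pi$ and $\beta=\sigma y^2\ge3\sigma/4$.
We first show that $W^{(1)}$ dominates $W$. Since
\[
\omega(x)\ge\omega(\tfrac12)=\frac{\vartheta''(\frac12)}{2\pi}
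\ge\frac{\sigma(\sigma-2)}{\pi}e^{-\sigma/4},
\]
we have $W^{(1)}\ge0.43\,\sigma^2e^{-4\beta/3}$. Put
\[
R=8\sqrt{\pi\lambda}\sum_{m\ge2,\ k\ge1}m^4k^4e^{-L_{mk}} .
\]
The terms $m\ge2$ contribute at most $R$, $R$ and $2\beta R$ in absolute value to $W$, $W_C$
and $yW_y$. We have $k^4e^{-\lambda k^2/2}\le16/(e\lambda)^2$ and
$\sum_{k\ge1}e^{-\lambda k^2/2}\le\sqrt{\pi/(2\lambda)}$. These give
$R\le6.4\,\sigma^2e^{-4\beta}$, and so
\begin{equation}\label{R}
2\beta R\le30\beta e^{-8\beta/3}\,W^{(1)}\le10^{-3}\,W^{(1)} .
\end{equation}
This proves \eqref{aprime}.

For (b), let $j(s)=(s^2-\frac14)se^{-\sigma s^2}$. We claim that
\begin{equation}\label{j}
\sum_{s\in x+\ZZ}j(s)\le0\qquad(0\le x\le\tfrac12).
\end{equation}
The logarithmic derivative $1/s+2s/(s^2-\frac14)-2\sigma s$ is negative for $s\ge\frac34$,
so $j$ decreases there. For $x\le\frac14$ write the sum as
$j(x)+\sum_{n\ge1}(j(n+x)-j(n-x))$, in which every term is nonpositive.
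For $x\ge\frac14$ write it as
\[
j(x)-j(1-x)+\sum_{n\ge1}\bigl(j(n+x)-j(n+1-x)\bigr).
\]
Here $j(x)\le-\frac3{16}\delta e^{-\sigma/4}$ and $j(1-x)\ge0$.
As $-j'(s)\le2\sigma s^4e^{-\sigma s^2}$ for $s\ge1$, the last sum is at most
\[
4\delta\sigma\sum_{n\ge1}(n+\tfrac14)^4e^{-\sigma(n+1/4)^2}\le0.02\,\delta e^{-\sigma/4}.
\]
This proves \eqref{j}.

Since $S\omega=2\sigma\sum se^{-\sigma s^2}$, inequality \eqref{j} says that
$\sigma\partial_\sigma\omega\ge(1-\sigma/4)\omega$. Hence
$-yW^{(1)}_y\ge(\beta+1-\sigma/4)W^{(1)}$, and \eqref{R} gives
\[
-yW_y\ge(\beta-\sigma/4+0.99)W\ge\bigl(2\pi(y^2-\tfrac14)+0.99\bigr)W\ge\kappa W .
\]

For (c) we use, for $0\le x\le\frac12$, the bounds
\begin{equation}\label{mom}
\sum_{s\in x+\ZZ}e^{-\sigma s^2}\le2.01\,e^{-\sigma x^2},\qquad
\sum_{s\in x+\ZZ}s^2e^{-\sigma s^2}\le0.51\,e^{-\sigma x^2}.
\end{equation}
In the second sum the terms $s=x$ and $s=x-1$ are each at most $\frac14e^{-\sigma x^2}$,
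because $s^2e^{-\sigma s^2}$ decreases for $s\ge\frac12$. In either sum the remaining terms
total less than $0.01e^{-\sigma/4}$.

Apply $\sL$ to the first expansion in \eqref{two}. The row $m=0$ contributes at least
$2\sigma(\sigma-\frac32)e^{-\sigma}$. For the other rows use \eqref{pq} and \eqref{mom},
together with $\beta+\sigma x^2=\sigma|w|^2\ge\sigma$ and
$\sum_{m\ge2}e^{-\beta m^2}\le10^{-5}e^{-\sigma}$. The result is
\begin{equation}\label{lower}
\sL\theta\ge2\sigma(\sigma-2.55)e^{-\sigma}.
\end{equation}

It remains to bound $W$ from above. Pairing $s=n+x$ with $s=-n+x$ gives
$S\omega\le2\sigma xe^{-\sigma x^2}$. As $(1+C)/S=\cot\pi x\le1/(\pi x)$, we get
\[
4(1+C)\,\omega\le(8\sigma/\pi)e^{-\sigma x^2}.
\]
We also have $\omega\le0.51\sigma^2e^{-\sigma x^2}$. For $x\le\frac14$ this follows from
$S\ge4x$. For $x\ge\frac14$ it follows from $S\ge4\delta$ and
$S\omega=\int_x^{1/2}\vartheta''$, since $\vartheta''\le4\sigma^2\sum s^2e^{-\sigma s^2}$.
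Now $K=\frac14+4(1+C)$ and $y^2e^{-\sigma|w|^2}\le|w|^2e^{-\sigma|w|^2}\le e^{-\sigma}$.
With \eqref{R} this gives
\[
Ky^2W\le2\sigma(0.13\sigma+2.55)e^{-\sigma}.
\]
For $\sigma\ge2\pi$ this is smaller than the right side of \eqref{lower}, which proves (c).

\subsection{The line $y=6/5$}

Here $\sigma>2.6$ and $\beta=1.44\sigma$. We have $\vartheta(mx)\le\vartheta(0)<1.15$ and
\[
0<\omega(mx)\le\omega(0)=\frac\sigma\pi\sum_{n\in\ZZ}(1-2\sigma n^2)e^{-\sigma n^2}\le\frac\sigma\pi .
\]
Let $M=\sum_{m\ge1}m^2e^{-\beta m^2}$, so that $M\le1.001e^{-\beta}$.
The first expansion in \eqref{two} gives
\[
y\theta_y\ge2\sigma e^{-\sigma}-2.3\beta M,\qquad \pi y^2W\le2\beta M .
\]
So (d) follows from $e^{0.44\sigma}>e^{1.144}>3.1>1.44\cdot2.15\cdot1.001$.
This completes the proof of Theorem \ref{th21}. \qed

\section{Equilibria in One Triangle}\label{sec5}

Let $f$ be admissible. On $\sF$ we have
\begin{equation}\label{KS}
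\kappa>3.9,\qquad K>\tfrac43S,
\end{equation}
the latter because $\frac{17}4>(16+\frac{16}9)^{1/2}$.
By (c), $\sqrt y\,E_y$ increases strictly with $y$. With \eqref{arc} this shows that
\[
Q:=E_y/W
\]
is positive on $\sF$, except at the two corners, where it vanishes. Then (b) and (c) give
\begin{equation}\label{Qy}
Q_y\ge K+(\kappa-\tfrac12)Q/y .
\end{equation}

\subsection{Location of the equilibria}

In a triangle of type $\infty$ we have $E_d=\pm SW$, so the equilibria are the two vertical
sides. The other types are as follows.

\begin{prop}\label{pr51}
In a triangle of finite type $\xi$, the equilibria are the corners $i$ and $\rho$, the side
$x=\xi$ if $\xi\in\{0,\frac12\}$, the side $|w|=1$ if $\xi=\pm1$, and in the following three
cases one analytic arc through the interior.
\begin{enumerate}
\item If $\xi<-1$ or $\frac12<\xi<1$, the arc joins $i$ to $\rho$.
\item If $0<\xi<\frac12$, the arc starts at $i$ and has $y\to\infty$ at its other end.
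\item If $\xi=\frac12$, the arc joins $i$ to a point $\frac12+iy_*$, where
$\frac{\sqrt3}2<y_*<\frac65$.
\end{enumerate}
The gradient of $E_d$ is nonzero on these arcs and at the corners where they end.
For $\frac12\le\xi<1$ the arc lies in $y<\frac65$.
\end{prop}

\begin{proof}
On $x=\xi$ we have $\sV E=-y^2SW$, which vanishes only if $x\in\{0,\frac12\}$. Elsewhere
\begin{equation}\label{H}
\sV E=2DyW\,H,\qquad H=Q-\frac{S(y^2-D^2)}{2Dy}.
\end{equation}
On a vertical side with $x\neq\xi$ we have $H=Q$, which vanishes only at the corner.

Suppose $\xi\le1$, so that $D/y^2\le\frac43$. At a zero of $H$, \eqref{Qy} and \eqref{KS} give
\begin{equation}\label{Hy}
H_y\ge K-\frac{SD}{y^2}+(\kappa-\tfrac32)\frac Qy>0 .
\end{equation}
Thus $H$ has at most one zero on each vertical line. It is positive for large $y$, since
$Q$ grows at least like $y^3$ by \eqref{Qy}. For $0<x<\frac12$ its sign on $|w|=1$ is that of
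$(\xi^2-1)/D$, by \eqref{Varc}. So it has a zero above the unit circle exactly when
$\xi<-1$ or $x<\xi<1$. These zeros form an analytic graph over $0<x<\frac12$, or over
$0<x<\xi$ in case (2). For $\xi=1$ we also see that $H\ge0$. Since $H$ increases strictly
with $D>0$ when $S>0$, there is no zero with $0<x<\frac12$ when $\xi>1$.

Inequality \eqref{Hy} holds at $i$, and in case (1) also at $\rho$. Near such a corner the
implicit function theorem gives a graph of zeros. This graph lies above the unit circle, on
which $H<0$, so it is part of our arc. In case (2), $H\to-\infty$ as $x\uparrow\xi$ with $y$
bounded, so $y\to\infty$ along the arc.

If $\frac12\le\xi<1$, then $S\le2\pi\delta\le2\pi D$. Hence $H\ge Q-\pi y$, which is positive at
$y=\frac65$ by (d). So the arc lies below that line.
Finally, for $\xi=\frac12$ the function $H$ extends analytically to the side $x=\frac12$,
where it equals $Q-\pi y$, and \eqref{Hy} remains valid. It is negative at $\rho$ and positive
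at $y=\frac65$. Its unique zero $\frac12+iy_*$ on that side is the end of the arc.
\end{proof}

\subsection{Stability}

\begin{prop}\label{pr52}
Let $\xi\in[-2,-1]\cup[\frac12,1]$. Then $E_{dd}>0$ at every equilibrium in a triangle of
type $\xi$, with one exception: for $\xi=\frac12$, on the side $x=\frac12$, the sign of
$E_{dd}$ is that of $y_*-y$.
\end{prop}

\begin{proof}
By \eqref{field} we must find the sign of $\sV^2E$. On the exceptional side \eqref{H} gives
$\sV^2E=-2y^3WH$, as required. Elsewhere let
\[
\tau=\frac{2Dy}{y^2-D^2}
\]
be the slope of $\sV$.

At a corner the gradient of $E$ vanishes and $E_{xy}=0$. At $\rho$ the Hessian is positive
definite by (a) and (c). At $i$ we have $E_{xx}\ge-2\pi W$ and $E_{yy}\ge\frac{33}4W$, so
the Hessian is positive in all directions with $\frac43\le|\tau|\le\infty$.
These are the directions of $\sV$ for $\frac12\le|\xi|\le2$.

Now let $0<x<\frac12$. At an equilibrium $(y^2-D^2)SW=2DyE_y$, and $E_y>0$. Hence
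$0<\tau<\infty$ and $E_y=SW/\tau$. The flow of $\sV$ satisfies $\dot w=-(w-\xi)^2$ and
$\ddot w=2(w-\xi)^3$. Using $\sV E=0$ in the first order terms, we find
\[
\frac{\sV^2E}{(y^2-D^2)^2}=E_{xx}+2\tau E_{xy}+\tau^2E_{yy}-(1+\tau^2)\frac{SW}D .
\]
Since $E_{xy}=-SW_y$, inequalities (a)--(c) show that this is at least $NW$, where
\begin{equation}\label{N}
N=K\tau^2+(2\kappa-\tfrac12)\frac{S\tau}y-(1+\tau^2)\frac SD-2\pi C-\frac{\pi}{200}S^2 .
\end{equation}
We show that $N>0$.

\emph{Case $-2\le\xi\le-1$.} Here $D<0$, so $N\ge K\tau^2-2\pi C-\pi/200$.
We have $\tau=2u/(1-u^2)$ with $1>u=y/|D|\ge\sqrt{1-x^2}/(2+x)$.
If $x\le\frac14$, then $u>0.43$ and $\tau>1$, so $N>\frac{17}4-(2\pi-4)-0.02>0$.
If $x\ge\frac14$, then $C\le0$, $K\ge\frac14$ and $\tau>0.69$, so again $N>0$.

\emph{Case $\frac12\le\xi\le1$.} Here $\delta\le D<y<\frac65$. Fix $x$ and $y$, and write
\[
N=\tau\Bigl[(2\kappa-\tfrac12)\frac Sy+\frac{2y(KD-S)}{y^2-D^2}\Bigr]
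-\frac SD-2\pi C-\frac\pi{200}S^2 .
\]
The bracket is positive at $D=0$. It increases with $D\in(0,y)$, because
$K(y^2+D^2)-2SD\ge2D(Ky-S)>0$ by \eqref{KS}. So $N$ increases with $D$, and we may take $D=\delta$.

Put $t=4\delta^2\in(0,1)$. We have $S=\sin2\pi\delta$, $C=-\cos2\pi\delta$ and
$\tau/\delta=2/y+\tau\delta/y^2$. The partial fraction expansion of the cotangent turns
\eqref{N} into
\begin{equation}\label{four}
\frac N{S\delta}=\frac\tau\delta\cdot\frac{2\kappa-\frac52}y
+\frac{\tau^2}{\delta^2}\Bigl(\frac{K\delta}S-\frac{\delta^2}{y^2}\Bigr)
-\sum_{n\ge1}\frac8{n^2-t}-\frac{\pi S}{200\,\delta}.
\end{equation}
The first term is at least $(4\kappa-5)/y^2$, which on $[\frac{\sqrt3}2,\frac65]$ is at least
$8\pi-\frac{32}3>14.46$. The sum is at most $8/(1-t)+6=14+8t/(1-t)$.
The last term is less than $0.1$ in absolute value.

For the second term we use
\[
\frac KS\ge4\tan\pi\delta=\frac{32\delta}\pi\sum_{n\ge1\text{ odd}}\frac1{n^2-t}
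\ge\frac{32\delta}\pi\Bigl(\frac1{1-t}+\frac{\pi^2}8-1\Bigr).
\]
As $\delta^2/y^2\le t/3$ and $\pi-\frac8\pi-\frac13>\frac14$, it follows that
\[
\frac{K\delta}S-\frac{\delta^2}{y^2}\ge\frac{8t}{\pi(1-t)}+\frac t4 .
\]
Since $y<\frac65$, we have $\tau^2/\delta^2\ge\frac{25}9(1+\frac t3)$. Also
$\frac{25}{9\pi}(1+\frac t3)\ge1-0.12(1-t)$. So the second term of \eqref{four} is at least
\[
\frac{8t}{1-t}-0.96\,t+\frac{25}{36}\,t\ \ge\ \frac{8t}{1-t}-0.27 .
\]
Altogether $N/(S\delta)>14.46-0.27-14-0.1>0$.
\end{proof}

\section{The Fibonacci Rule}\label{sec6}

\subsection{Assembling the curves}

Put $h_*=1/(4y_*)$. By \eqref{height} this is the rise at the point $\frac12+iy_*$ of a
triangle of type $\frac12$, and $\frac5{24}<h_*<\frac{\sqrt3}6$.

\begin{proof}[Proof of Theorem \ref{th22}]
Each side that consists of equilibria lies on a line of reflection ending at $\xi$.
In the $z$-plane this is a vertical line of reflection, so $2d\in\ZZ$ on it.
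The square lattices with indices $(0,1)$ or $(1,1)$ lie on these lines, and so do the
hexagonal lattices with indices $(0,1,1)$ or $(1,1,2)$. It remains to see how the interior
arcs of Proposition \ref{pr51} meet at the other corners.

Consider a square lattice with minimal vectors $v,v'$ of indices $0<m<n$.
Its reduced bases are $(v,\pm v')$ and $(v',\pm v)$, of types $\pm n/m$ and $\pm m/n$.
So exactly two arcs end there, of types $-n/m$ and $m/n$. The first leads to the hexagonal
lattice with minimal vectors $\pm v$, $\pm v'$, $\pm(v+v')$.

The six triangles at this hexagonal lattice have the types
\[
-\frac nm,\quad-\frac mn,\quad\frac m{m+n},\quad\frac{m+n}m,\quad
\frac n{m+n},\quad\frac{m+n}n .
\]
Exactly two arcs end there, of types $-n/m$ and $n/(m+n)$. The second leads to the square
lattice with minimal vectors $v'$ and $v+v'$. Thus the arcs join into chains, along which the
indices of the square lattices advance by the rule $(m,n)\mapsto(n,m+n)$.

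Now follow a chain backward from the square lattice $(m,n)$, along the arc of type $m/n$.
If $m/n>\frac12$, we pass a hexagonal lattice and reach the square lattice $(n-m,m)$.
After finitely many such steps $m/n\le\frac12$. Write $v'=nz-a$ at that stage.
If $m/n<\frac12$, then $y\to\infty$ along the arc, so $v'\to0$ and $z\to a/n$ by \eqref{height}.
Each reduced fraction with $n\ge3$ arises in this way once, since there is just one way to
complete $v'$ to a basis with a vector of index in $(0,n/2)$.
If $m/n=\frac12$, the arc ends at $a/2+ih_*$. There are two such arcs at $\frac12+ih_*$,
which are mirror images. The one with $v=z$ leads to $z=(2+i)/5$, so it lies in $d<\frac12$.

By Proposition \ref{pr51}, near each point of a chain the set of equilibria is a nonsingular
analytic curve. So the chains are disjoint, and do not meet the lines $2d\in\ZZ$ except at the
starting points just found. The chain $\Gamma_{a/n}$ passes through the square lattices with
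minimal vectors $v_{k-1},v_k$, where $v_k=n_kz-a_k$. This proves (2).

On the two arcs at the $k$-th square lattice, the shortest vector is $v_j$ with $j=k-1$ or $j=k$.
By \eqref{height}, $(n_jh)^2\le|v_j|^2\le2h/\sqrt3$. Therefore
\begin{equation}\label{near}
\Bigl|z-\frac{a_j}{n_j}\Bigr|\le\frac2{\sqrt3\,n_j^2}.
\end{equation}
As $a_j/n_j\to(a_0+\varphi a_1)/(n_0+\varphi n_1)$, this completes the proof of (1).

These two arcs have types $n_{k-1}/n_k$ and $-n_k/n_{k-1}$.
We have $1<n_k/n_{k-1}\le2$ for $k\ge2$, and on $\Gamma_{1/2}$ also for $k=1$.
Proposition \ref{pr52} gives $E_{dd}>0$ there. The curve is then locally a graph over $h$,
so $h$ is strictly monotone along it. This proves (3).
\end{proof}

\subsection{The principal branch}

\begin{proof}[Proof of Theorem \ref{th11}]
On the line $d=\frac12$ with $h\ge\frac{\sqrt3}2$ we have $E_{dd}=2\pi W>0$.
The part $\frac{\sqrt3}6\le h\le\frac{\sqrt3}2$ consists of the sides $|w|=1$ of triangles of
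types $1$ and $-1$. The rest is the side $x=\frac12$ of a triangle of type $\frac12$, with $y=1/(4h)$.
By Proposition \ref{pr52}, $E_{dd}(\frac12+ih)$ has the sign of $h-h_*$ for all $h$.
On the line $d=0$ we always have $E_{dd}<0$, by the second expansion in \eqref{two}.

The curves $\Gamma_{a/n}$ with $n\ge3$ lie below $h_*$. Indeed, on the first arc
$h\le2/(9\sqrt3)$ by \eqref{near}. On the second arc
$h=y/|n_0w+n_1|^2\le1/(2n_0n_1)\le\frac16$, and afterward $h$ decreases.
The curve $\Gamma_{1/2}$ is the graph of an analytic function $X$ on $(0,h_*)$. Extend $X$ by
the value $\frac12$ for $h\ge h_*$. For such $h$ the only equilibria modulo $1$ are $0$ and
$\frac12$, and $0$ is a maximum. This proves (1).

A continuous branch of local minima on $(h_0,\infty)$ equals $\frac12$ modulo $1$ for $h\ge h_*$.
Below $h_*$ it avoids the lines $2d\in\ZZ$, which consist of strict maxima there.
It therefore stays in one curve, namely $\Gamma_{1/2}$ or its mirror image. This proves (2).
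Part (3) follows from Theorem \ref{th22} and \eqref{height}.

For (4), on the arcs with parastichy pair $(n_{k-1},n_k)$ we have
$h\ge1/(n_k^2+n_{k+1}^2)\ge1/(13n_{k-1}^2)$, by comparison with the next square lattice.
Combine this with \eqref{near} and $|a_j/n_j-\varphi^{-2}|\le n_j^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th24}]
Let $(h_j,A_j)\to(h,A)$. By Section \ref{sec31} the energies converge in $C^2$ on compact sets.
The points $X(h_j,A_j)+ih_j$ lie in the union of the line $d=\frac12$ and the closed triangles
crossed by $\Gamma_{1/2}$. This set is closed and does not depend on the potential.
Any limit point is an equilibrium in this set, for the area $A$, with rise $h$ and $E_{dd}\ge0$.
By Propositions \ref{pr51} and \ref{pr52}, the only such point is $X(h,A)+ih$.
This proves continuity. The other assertions follow because the transition rises and the
constant in Theorem \ref{th11}(3),(4) do not depend on the potential.
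\end{proof}

\subsection{Limits of the other branches}

\begin{proof}[Proof of Corollary \ref{co23}]
For $h<h_*$ the branch avoids the lines $2d\in\ZZ$. Up to symmetry it therefore lies in one
curve $\Gamma_{a/n}$, and tends to one of its ends as $h\to0$.
Give the curve a regular parametrization directed toward its noble end.
Its tangent is orthogonal to the nonvanishing gradient of $E_d$. Hence $E_{dd}=-g\dot h$ with
a continuous nonvanishing function $g$, and $g>0$ by Theorem \ref{th22}(3).
A branch tending to the rational end would contain points with $\dot h>0$, and these are
strict maxima. So the branch tends to the noble end.

The convergents of a noble number eventually obey the Fibonacci recursion. They define the
square lattices of a chain, which ends at that number. Conversely, the end of a chain equals
$(a_{k-1}+\varphi a_k)/(n_{k-1}+\varphi n_k)$ for all $k\ge1$, with $n_k>n_{k-1}>0$ and
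$|a_{k-1}n_k-a_kn_{k-1}|=1$. Since $\varphi>1$, these conditions imply that $a_{k-1}/n_{k-1}$
and $a_k/n_k$ are consecutive convergents of it \cite[Theorem 172]{HW}.
So the limit determines the chain.
\end{proof}

\section{Repulsive Potentials without the Fibonacci Rule}\label{sec7}

\begin{proof}[Proof of Theorem \ref{th25}]
For small $\alpha>0$ let
\[
f(s)=2\alpha^{-k}e^{-\pi\alpha s}-e^{-\pi s}.
\]
Then $(-1)^jf^{(j)}>0$ for $0\le j\le k$. Up to a constant the energy is
\[
E=2\alpha^{-k-1}(\theta_{1/\alpha}-1)-\theta_1 ,
\]
which tends to $-\theta_1$ with all derivatives on compact sets as $\alpha\to0$.
Apply Theorem \ref{th21} and the corner estimates in the proof of Proposition \ref{pr52} to
$\theta_1$. For small $\alpha$ we obtain three properties of $E$:
\begin{enumerate}
\item $W<0$ on the side $|w|=1$;
\item the Hessian at $\rho$ is negative definite;
\item the Hessian at $i$ is negative in the direction of $\sV$ whenever $\frac12\le|\xi|\le2$.
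\end{enumerate}

Suppose that a continuous branch of local minima ran successively through the Fibonacci pairs
$(m,n)$, $(n,m+n)$ and $(m+n,m+2n)$. The first and last pairs are disjoint, so the shortest
vector changes somewhere on the branch. At that point $|w|=1$. By (2) the lattice is not
hexagonal, so its parastichy pair is unambiguous and is one of the three.
Thus $\frac12\le|\xi|\le2$ and $\xi\ne\pm1$. Formula \eqref{Varc} uses only the symmetry of $E$,
and together with (1) it forces $S=0$. So $w=i$, and this point is a strict maximum by (3),
a contradiction.
\end{proof}

\section{Concluding Remarks}

\subsection{Eisenstein series}

For the potential $r^{-2s}$ with $s>0$, the energy is the Epstein zeta function of $\Lambda_z$,
continued analytically in $s$, less its value at $z=i$. Theorem \ref{th22} thus describes
the critical points of this real analytic Eisenstein series on every closed horocycle.
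For $-\log r$, Kronecker's limit formula gives $E=-\log(\sqrt h\,|\eta(z)|^2)$ up to a
constant. Then $E_d$ is $\pi/6$ times the imaginary part of the holomorphic Eisenstein series of
weight two. That series is therefore real exactly on the lines $2d\in\ZZ$, the curves
$\Gamma_{a/n}$, and their translates and mirror images.

\subsection{Further questions}

For $n\ge3$ the rise tends to $0$ at both ends of $\Gamma_{a/n}$. So the curve has a turning
point, at which a maximum and a minimum are born. Theorem \ref{th22} confines all turning
points to the first two arcs, but does not count them. We do not know whether there is
exactly one for each Gaussian and each inverse power.

Stability here is understood as in Levitov's model, within the family of cylindrical lattices.
We make no claim about displacements of individual points.

\end{document}
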